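\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\dv}{div}

\def\C{\mathbb{C}}
\def\Q{\mathbf{Q}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\bC{\mathbf{C}}
\def\w{\omega}

\title{\bf Embedded $\mathbf{Q}$-Resolutions of Yomdin-L\^{e} Surface Singularities via Seifert Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mart\'{\i}n-Morales showed that an embedded $\Q$-resolution of the tangent cone of a Yomdin-L\^{e} surface singularity lifts, one weighted blow-up at a time, to an embedded $\Q$-resolution of the singularity, with explicit weights and multiplicities. We give a short proof of this theorem. Outside finitely many curves, along which the equation is already monomial, the ambient threefold is at every stage a Seifert line bundle over the corresponding surface. Transversality and multiplicities are then read from one equation on this bundle. The same description yields the characteristic polynomial of the monodromy.
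\end{abstract}

\section*{Introduction}

Let $f\in\C\{x,y,z\}$ define a surface germ $(V,0)\subset(\C^3,0)$ of multiplicity $m\geq 2$. Write
$$
f=f_m+f_{m+k}+f_{m+k+1}+\cdots,\qquad k\geq 1,
$$
with $f_i$ a form of degree $i$, and let $\bC=V(f_m)\subset\P^2$ be the tangent cone. One calls $(V,0)$ a \emph{Yomdin-L\^{e} singularity} (YLS) when $f_{m+k}$ vanishes at no singular point of $\bC$. This forces $\bC$ to be reduced. The YLS with $k=1$ are the \emph{superisolated singularities} (SIS).

The study of SIS goes back to Luengo~\cite{Luengo87}, and their embedded resolution to Artal~\cite{Artal94}. The surveys \cite{ALM06,Artal25} describe the later developments. For arbitrary $k$, Mart\'{\i}n-Morales~\cite{MM12} obtained an embedded $\Q$-resolution, in which the ambient space may have abelian quotient singularities. It has since been used to compute semistable reductions and mixed Hodge structures~\cite{MM14,ACM23}. The purpose of this paper is to give a simpler proof of his main result, which reads as follows.

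\begin{theo}[{\cite[Theorem 0.1]{MM12}}]\label{main}
Let $(V,0)$ be a YLS. For every $P\in\Sing(\bC)$, fix an embedded $\Q$-resolution of $(\bC,P)$ by weighted blow-ups, with total transform $\widehat{\bC}+\sum_a m_a^P\E_a^P$. Say that $\E_a^P$ is created by the $(p_a^P,q_a^P)$-blow-up of a point of non-transversality $P_a$, where the strict transform of $\bC$ has weighted multiplicity $\nu_a^P$.

Blow up the origin of $\C^3$, with exceptional divisor $E_0$. Then blow up the points $P_a$ in turn, regarded as points of the strict transform of $E_0$, with weights
$$
\left(\frac{k\,p_a^P}{\gcd(k,\nu_a^P)},\ \frac{k\,q_a^P}{\gcd(k,\nu_a^P)},\ \frac{\nu_a^P}{\gcd(k,\nu_a^P)}\right)
$$
and exceptional divisors $E_a^P$. After each blow-up over $P$, the loci of non-transversality over $P$ in dimensions $2$ and $3$ coincide. The composition $\rho:X\to(\C^3,0)$ is an embedded $\Q$-resolution of $(V,0)$, and
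$$
\rho^{*}(V,0)=\widehat V+m\,E_0+\sum_{P,\,a}\frac{(m+k)\,m_a^P}{\gcd(k,m_a^P)}\,E_a^P .
$$
\end{theo}

Weights only have a meaning once charts are chosen. Our conventions are those under which the theorem is proved in \cite[6.3 and Proposition 6.4]{MM12}. They are stated in \S\ref{sec_conv} and discussed in Remarks~\ref{rem_weights} and~\ref{rem_axes}.

The proof in \cite{MM12}, the only one we know of, treats SIS first and then adapts the argument to YLS. At each step it computes the quotient types of three charts, compares transversality in dimensions $2$ and $3$ through rational intersection numbers on quotients of weighted projective planes, and extracts the new multiplicity from the matrices of the group actions.

Here these computations are replaced by a closed description of the threefold. If $Y$ is a stage in the resolution of $(\bC,P)$ and $D$ is the exceptional part of the total transform, the rational divisor $D/k$ defines a Seifert line bundle $L(Y)\to Y$. One substitution shows that the weighted blow-up of $L(Y)$ is the bundle $L(Y')$ of the next stage, together with one curve that misses $\widehat V$. Since $L(Y)$ depends only on $(Y,D/k)$, no numerical data have to be carried along the induction, and each assertion can be checked in whichever chart of $Y$ makes it evident. No intersection theory is used, and all $k\geq1$ are treated at once.

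Several ingredients are borrowed. The weights, the use of non-normalized charts and the shape of the local equation~\eqref{eq_F} come from \cite{MM12}, and Lemma~\ref{step0} is the usual first step, as in \cite{Artal94,MM12}. The bundle attached to a rational divisor is the construction of Dolgachev, Pinkham and Demazure, see \cite{Demazure88,Kollar04}. Weighted blow-ups are written as quotients in the manner of \cite{Cox95,Wlodarczyk22}, and Proposition~\ref{stepb} is a weighted analogue of the classical elementary transformation of a ruled surface. Finally, the toric cone that describes $L(Y)$ over a normal crossing of $D$ occurs in the computation of zeta functions of suspensions and YLS in \cite[\S2]{AGGL25}, see also \cite{AGGL26}. What we add is the identification of the successive threefolds with the bundles $L(Y)$, and the proof that results from it.

Definitions and conventions are collected in \S\ref{sec_prelim}. The bundle $L(Y)$ is studied in \S\ref{sec_prep}, and Theorem~\ref{main} is proved in \S\ref{sec_constr}. As an application, not needed for the proof, \S\ref{sec_char} recovers the characteristic polynomial of a YLS.

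\section{Preliminaries}\label{sec_prelim}

We only need the definitions of the objects in Theorem~\ref{main}. More background can be found in \cite{AMO11}. A function and its pull-backs are denoted by the same letter, and so are an exceptional divisor and its strict transforms.

\subsection{Charts, Q-resolutions and weighted blow-ups}

A \emph{chart} of a normal complex space is an isomorphism of an open subset with $U/G$, where $G$ is a finite abelian group acting diagonally on $\C^n$ and $U\subset\C^n$ is open and invariant. A chart can be centered at any of its points, by translating the coordinates and passing to the stabilizer. Any system of semi-invariant local coordinates at the center is again a chart.

The group may contain reflections. In particular one can \emph{extract a root} of a coordinate: substituting $x_1=u^c$ and replacing $G$ by the group of all its lifts gives a chart of the same open set. In the opposite direction, dividing by the reflections replaces the coordinates by powers and gives a \emph{normalized} chart. There $U\to U/G$ is unramified in codimension one, so that multiplicities of divisors can be read on $U$.

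\begin{defi}
A holomorphic function $g$ has \emph{$\Q$-normal crossings} at a point if it is a monomial times a unit in some chart centered there. The points where this fails form the \emph{locus of non-transversality} $NT(g)$. An \emph{embedded $\Q$-resolution} of $\{g=0\}\subset(\C^n,0)$ is a proper map $X\to(\C^n,0)$, which is an isomorphism over the complement of $\Sing\{g=0\}$, such that $X$ is covered by charts and $NT(g)$ is empty on $X$.
\end{defi}

The unit in this definition is invariant, so it can be absorbed in a coordinate unless the monomial is constant.

Let $U/G$ be a chart centered at $Q$ and let $\w=(\w_1,\dots,\w_n)$ be positive integers. The \emph{$\w$-blow-up} at $Q$ replaces $U/G$ by
\begin{equation}\label{eq_blowup}
\big\{(s,\mathbf{x}')\in\C\times(\C^n\setminus\{0\})\ :\ (s^{\w_1}x_1',\dots,s^{\w_n}x_n')\in U\big\}\,\big/\,(\C^*\times G),
\end{equation}
which maps to $U/G$ by $x_i=s^{\w_i}x_i'$. Here $G$ acts on $\mathbf{x}'$, and $\C^*$ acts with weight $-1$ on $s$ and weight $\w_i$ on $x_i'$. The exceptional divisor is $\{s=0\}$. The slices $\{x_i'=1\}$, each with the finite subgroup of $\C^*\times G$ that fixes $x_i'$, are charts covering~\eqref{eq_blowup}.

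This is the toric modification defined by the ray through $\w$. Hence it does not change if $\w$ is rescaled, or if a root $x_1=u^c$ is extracted and $u$ is given the weight $\w_1/c$.

\subsection{Resolutions of the tangent cone}\label{sec_conv}

Let $P\in\Sing(\bC)$, let $B\subset\P^2$ be a small ball around $P$ containing no other singular point, and let $h$ be a reduced equation of $\bC$ in $B$. If $Y\to B$ is a composition of weighted blow-ups at points over $P$, write
$$
\dv_Y(h)=\widehat{\bC}+D,\qquad D=\sum_a m_a\E_a .
$$

\begin{defi}
A chart $U/G$ of $Y$ is \emph{adapted} if the pull-back of $D$ to $U$ is the divisor of $M^k$ for some monomial $M=x^iy^j$, $i,j\geq0$. Then
$$
h=M^kH,
$$
where $H$ is an equation of the pull-back of $\widehat{\bC}$.
\end{defi}

In Theorem~\ref{main}, the resolution of $(\bC,P)$ is a sequence $Y_r\to\dots\to Y_0=B$, where $Y_a\to Y_{a-1}$ is a weighted blow-up at $P_a$. The first center is $P_1=P$, which is blown up even if it is a node, and the other centers lie in $NT(h)$. Each blow-up is performed in a chart in which the exceptional curves through $P_a$ are coordinate axes. After extracting roots, which does not alter the blow-up, this chart is adapted. The coprime weights $(p_a,q_a)$ and the number $\nu_a=\ord_{(p_a,q_a)}H$ refer to any adapted chart obtained in this way.

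\section{Preparations for the \textbf{Q}-Resolution}\label{sec_prep}

The ordinary blow-up of the origin reduces the problem to a local one at the singular points of $\bC\subset E_0=\P^2$.

\begin{lemma}[Step 0]\label{step0}
After blowing up the origin, $f$ has order $m$ along $E_0$ and has normal crossings at the points of $E_0\setminus\Sing(\bC)$. A neighborhood of $P\in\Sing(\bC)$ can be identified with a neighborhood of $(P,0)$ in $B\times\C$, so that $E_0=\{z=0\}$ and $f$ is a unit times
$$
F:=z^m(z^k+h).
$$
\end{lemma}

\begin{proof}
Place the point under study at $[0:0:1]$ and put $h=f_m(x,y,1)$. Then
$$
f(xz,yz,z)=z^m(h+z^k\varepsilon),\qquad \varepsilon(x,y,0)=f_{m+k}(x,y,1).
$$
Outside $\bC$ the last factor of $f$ is a unit. At a smooth point of $\bC$ it forms, together with $z$, part of a coordinate system. At a singular point $\varepsilon$ is a unit, and we take $z\varepsilon^{1/k}$ as the new $z$.
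\end{proof}

Fix $P$, and let $Y\to B$ be as in \S\ref{sec_conv} and covered by adapted charts. In such a chart $z^k+h=M^k\big((z/M)^k+H\big)$, which suggests using $z/M$ as the third coordinate. The following space does so without reference to a chart.

\begin{defi}
The \emph{Seifert line bundle} of $Y$ is
$$
L(Y):=\Specan_Y\ \bigoplus_{n\geq0}\cO_Y\big(\lfloor nD/k\rfloor\big)\,z^n\ \longrightarrow\ Y .
$$
\end{defi}

Let $U/G$ be an adapted chart. Put $w=z/M$, and let $G$ act on $w$ so that $z$ is invariant. A meromorphic function $g$ on $U/G$ is a section of $\cO_Y(\lfloor nD/k\rfloor)$ if and only if $\dv(g)+nD/k\geq0$, that is, if and only if $gM^n$ is holomorphic on $U$. Since $gz^n=(gM^n)w^n$, the algebra above is $\cO_U[w]^G$. Thus $L(Y)$ is well defined, and over \emph{every} adapted chart one has
\begin{equation}\label{eq_L}
L(Y)|_{U/G}=(U\times\C_w)/G,\qquad z=Mw,
\end{equation}
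and
\begin{equation}\label{eq_F}
F=M^{m+k}\,w^m\,(w^k+H).
\end{equation}
We identify $Y$ with the zero section $\{w=0\}$. The projection and the function $z$ give a map $L(Y)\to B\times\C$, which is an isomorphism over $(B\setminus\{P\})\times\C$. Note that $L(B)=B\times\C$.

\begin{lemma}\label{bundle}
Assume that at least one blow-up has been performed in $Y\to B$. Then:
\begin{enumerate}
\item The locus $NT(F)\subset L(Y)$ equals the locus $NT(h)\subset Y$.
\item The order of $F$ along the preimage of $\E_a$ in $L(Y)$ is $\displaystyle\frac{(m+k)\,m_a}{\gcd(k,m_a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R\in L(Y)$ lie over $Q\in Y$, and take an adapted chart centered at $Q$. The function $v=w^k+H$ is semi-invariant, because $M^kv=z^k+h$ is invariant. By~\eqref{eq_F}, $F$ has $\Q$-normal crossings at $R$ if $v(R)\neq0$. The same holds if $v(R)=0$ and $w(R)\neq0$, since then $\partial v/\partial w\neq0$ and $(x,y,v)$ is a chart at $R$.

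In the remaining case $R=Q\in\widehat{\bC}$. Suppose that $Q\notin NT(h)$, and take a normalized chart in which $h$ is a monomial. Only one axis belongs to $\widehat{\bC}$: outside $D$ this curve is smooth, and at a point of $D$ one axis is exceptional. So $h=x^ny$ with $\widehat{\bC}=\{y=0\}$ and $n\geq 0$. Setting $x=u^k$ gives an adapted chart with $M=u^n$ and $H=y$. Then $(u,\,w^k+y,\,w)$ is a chart at $R$ in which $F$ is a monomial. This proves $NT(F)\subset NT(h)$.

Conversely, suppose that $F$ is a monomial in some chart of $L(Y)$ centered at $Q\in Y$. Being a component of $\{F=0\}$, the surface $Y$ is given by a coordinate plane, which is therefore a chart of $Y$. The other components cut this plane along axes. By~\eqref{eq_F} they cut $Y$ along $\{MH=0\}=\{h=0\}$. Hence $Q\notin NT(h)$.

(2) At a general point of $\E_a$ the surface $Y$ is smooth and has coordinates $(x,y)$ with $h=x^{m_a}$. Let $d=\gcd(k,m_a)$. Setting $x=u^{k/d}$ gives an adapted chart with $M=u^{m_a/d}$, whose group $\mu_{k/d}$ acts by
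$$
(u,y,w)\longmapsto(\xi u,\ y,\ \xi^{-m_a/d}w).
$$
Since $k/d$ and $m_a/d$ are coprime, the action is free where $w\neq0$. The required order is therefore the exponent of $u$ in~\eqref{eq_F}, namely $(m+k)m_a/d$.
\end{proof}

\section{Construction of the \textbf{Q}-Resolution}\label{sec_constr}

It remains to see how $L(Y)$ changes when $Y$ is blown up. The following statement covers every step, including the first one.

\begin{prop}[General step]\label{stepb}
Let $Y$ be covered by adapted charts, and let $U/G$ be one of them, centered at a point $Q\in\widehat{\bC}$ over $P$. Let $Y'\to Y$ be the $(p,q)$-blow-up at $Q$ and put $\nu=\ord_{(p,q)}H>0$. Let $Z\to L(Y)$ be the $(kp,kq,\nu)$-blow-up at $Q$ in the coordinates $(x,y,w)$, and let $\Lambda\subset Z$ be the strict transform of the fiber of $L(Y)$ over $Q$. Then:
\begin{enumerate}
\item The surface $Y'$ is covered by adapted charts, and $Z\setminus\Lambda=L(Y')$ as spaces over $B\times\C$. The strict transform of $Y$ is the zero section $Y'$, and the new exceptional divisor meets $L(Y')$ in the preimage of the new exceptional curve.
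\item The function $F$ has $\Q$-normal crossings at every point of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Nothing changes over $Y\setminus\{Q\}$, so we work over $U/G$. Regard $Y'$ as the $(kp,kq)$-blow-up. By~\eqref{eq_blowup}, both blow-ups are then quotients by $\C^*\times G$, described by the single substitution
$$
x=s^{kp}x',\qquad y=s^{kq}y',\qquad w=s^{\nu}w'.
$$
For $Y'$ the variables are $(s,x',y')$ with $(x',y')\neq0$. For $Z$ they are $(s,x',y',w')$ with $(x',y',w')\neq0$, and $\Lambda=\{x'=y'=0\}$. Put
$$
M'=s^{\nu}M(s^{kp}x',s^{kq}y'),\qquad H'=s^{-k\nu}H(s^{kp}x',s^{kq}y').
$$
Then $M'$ is a monomial in the equations of the exceptional curves. By the definition of $\nu$, the function $H'$ is holomorphic and not divisible by $s$, so it defines the strict transform of $\bC$. Moreover,
$$
h=(M')^kH',\qquad z=M'w'.
$$

The first equality says that the slices $\{x'=1\}$ and $\{y'=1\}$ are adapted charts of $Y'$. The corresponding slices of $Z$, which cover $Z\setminus\Lambda$, are their products with the $w'$-line, with the same groups. The second equality says that these products are exactly the charts~\eqref{eq_L} of $L(Y')$. The identifications preserve $z$ and the projection to $Y'$, so they agree on a dense subset of the overlaps and therefore glue. The strict transform of $Y$ is $\{w'=0\}$, and both exceptional divisors are given by $s=0$. This proves (1).

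The curve $\Lambda$ lies in the slice $\{w'=1\}$, where $F=(M')^{m+k}(1+H')$. Since $H(0,0)=0$, the function $H'$ vanishes on $\Lambda$. So $1+H'$ is a unit there, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{step0} we may fix $P$ and work with the function $F$ on $X_0:=B\times\C=L(Y_0)$, as all the centers will lie over $(P,0)$. We show by induction that the space obtained after $a$ blow-ups is
\begin{equation}\label{eq_X}
X_a=L(Y_a)\sqcup\Lambda_1\sqcup\dots\sqcup\Lambda_a,
\end{equation}
where $Y_a$ is covered by adapted charts, $L(Y_a)$ is open and has $E_0$ as its zero section, and $F$ has $\Q$-normal crossings along the curves $\Lambda_b$.

Assume this for $a-1$. The point $P_a$ lies on $\widehat{\bC}$. This is clear for $a=1$, and for $a>1$ it holds because $h=M^kH$ has $\Q$-normal crossings wherever $H\neq0$. Since $\gcd(kp_a,kq_a,\nu_a)=\gcd(k,\nu_a)$, the blow-up $X_a\to X_{a-1}$ in the statement is the $(kp_a,kq_a,\nu_a)$-blow-up at $P_a\in L(Y_{a-1})$. It is an isomorphism near $\Lambda_1,\dots,\Lambda_{a-1}$. By Proposition~\ref{stepb} it replaces $L(Y_{a-1})$ by $L(Y_a)\sqcup\Lambda_a$, with the required properties.

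Now let $a\geq1$. The divisor $E_a$ meets $L(Y_a)$ in the preimage of $\E_a$, so Lemma~\ref{bundle}(2) gives its multiplicity. By~\eqref{eq_X} and Lemma~\ref{bundle}(1), the locus $NT(F)\subset X_a$ equals $NT(h)\subset Y_a$, and for $a=r$ it is empty. Finally, $\rho$ is a composition of weighted blow-ups at points over the origin. Hence it is proper, it is an isomorphism outside $\rho^{-1}(0)$, and $X$ is covered by charts.
\end{proof}

We close this section with two comments on the conventions of \S\ref{sec_conv}.

\begin{remark}\label{rem_weights}
Suppose that $p,q,\nu$ are computed before extracting roots, for instance in a normalized chart $(x,y)$. In the adapted chart given by $x=u^k$, $y=v^k$ they become $p,q,k\nu$, and the theorem assigns the weights $(p,q,\nu)$ to $(u,v,w)$. Then $x,y,w$ have weights $kp,kq,\nu$. So the formula in Theorem~\ref{main} gives the ratio of the weights of $x,y,w$ in this case too. The only difference is that $x$ and $y$ are now powers of coordinates of the threefold.
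\end{remark}

\begin{remark}\label{rem_axes}
The requirement that exceptional curves be coordinate axes cannot be dropped from the statement. Let $k=1$ and let $(\bC,P)$ be an ordinary cusp. After one ordinary blow-up there are coordinates with $\E_1=\{y=x^2\}$ and $\widehat{\bC}=\{y=x^3\}$. The weights $(1,3)$ give $\nu=3$. In the normalized chart $\{w'=1\}$ of the $(1,3,3)$-blow-up, $E_1$ becomes the cone $sy'=(x')^2$. Its vertex is a point of non-transversality outside $E_0$, so it would never be blown up.
\end{remark}

\section{The Characteristic Polynomial}\label{sec_char}

The decomposition~\eqref{eq_X} also gives the formula of Siersma~\cite{Siersma90} and Stevens~\cite{Stevens89}, which is the application made in \cite[\S7]{MM12}.

We use the generalized A'Campo formula \cite[Theorem 2.8]{MM11}. Consider an embedded $\Q$-resolution of an isolated singularity $g:(\C^{n+1},0)\to(\C,0)$. At a point over the origin that lies on only one component of the total transform, write $g=x^N$ in a centered chart. The \emph{multiplicity} of the point is $N/\ell$, where $\ell$ is the order of the character by which the group acts on $x$. If $S_j$ is the set of such points of multiplicity $j$, the characteristic polynomial of the monodromy is
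$$
\Delta(t)=\Big[\frac1{t-1}\prod_{j}(t^j-1)^{\chi(S_j)}\Big]^{(-1)^n}.
$$
Let $\Delta^{k}$ be the characteristic polynomial of the $k$-th power of the monodromy. It is obtained from $\Delta$ by replacing each $t^j-1$ with $(t^{j/d}-1)^d$, where $d=\gcd(k,j)$.

\begin{theo}
For a Yomdin-L\^{e} singularity,
$$
\Delta_{(V,0)}(t)=\frac{(t^m-1)^{\chi(\P^2\setminus\bC)}}{t-1}\prod_{P\in\Sing(\bC)}\Delta^{k}_{(\bC,P)}(t^{m+k}).
$$
\end{theo}

\begin{proof}
The points lying only on $E_0$ form $\P^2\setminus\bC$ and have multiplicity $m$. By~\eqref{eq_X}, the preimage of $P\in\Sing(\bC)$ consists of the point $s=0$ of $\Lambda_1$, the curves $\Lambda_2,\dots,\Lambda_r$, and the fibers of $L(Y_r)$ over $D$.

At the point $s=0$ of $\Lambda_1$ one has $M'=s^{\nu_1}$, and the group $\mu_{\nu_1}$ acts faithfully on $s$. This point gives the factor $t^{m+k}-1$.

For $a>1$, the point $s=0$ of $\Lambda_a$ lies on at least two components. The rest of $\Lambda_a$ is a copy of $\C^*$ along which the monomial and the stabilizer are constant, so $\Lambda_a$ contributes nothing. The same argument applies to the fiber over a point where two components of $\widehat{\bC}+D$ meet.

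Any other point $Q\in D$ belongs to one of the sets $S_j$ of the curve. Take an adapted chart centered at $Q$ with $M=x^i$ and $H=1$, so that $j=ki/\ell$, and let $d=\gcd(k,j)$. As $i/\ell=j/k$, the group acts on $w$ by a character of order $k/d$, whose kernel acts on $x$ by a character of order $\ell d/k$. By~\eqref{eq_F}, the points of the fiber that lie on only one component form
$$
\{w\in\C^*:\ w^k\neq-1\}\,/\,\mu_{k/d}.
$$
This set has Euler characteristic $-d$, and its points have multiplicity $(m+k)ik/(\ell d)=(m+k)j/d$. Altogether $P$ contributes
$$
(t^{m+k}-1)\prod_j\big(t^{(m+k)j/\gcd(k,j)}-1\big)^{-\gcd(k,j)\,\chi(S_j)}=\Delta^k_{(\bC,P)}(t^{m+k}).\qedhere
$$
\end{proof}

\begin{cor}
The Milnor number is $\mu(V,0)=(m-1)^3+k\sum_{P}\mu(\bC,P)$.
\end{cor}

\begin{proof}
Take degrees and use the classical equality $\chi(\P^2\setminus\bC)=m^2-3m+3-\sum_P\mu(\bC,P)$.
\end{proof}

\end{document}
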